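# Exact rates for quantile regression with sparse ReLU networks: a min-cut exponent and no logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Padilla, Tansey and Chen showed that quantile regression over sparse ReLU networks estimates a composition of Hölder functions at rate $\epsilon_n\log^3n$. We show that the same estimator, retuned, attains $n^{-2\alpha/(2\alpha+1)}$ with no logarithmic factor, where $\alpha$ is given by a min-cut problem. This rate is never slower than $\epsilon_n$ and can be polynomially faster. Its exponent is minimax for all parameter values, including the regime left open by Schmidt-Hieber. The rate is minimax up to constants in his regime, and for almost every smoothness vector outside it. We also show that, with the original tuning, every empirical risk minimizer has squared error of exact order $\epsilon_n\log^3n$. The results extend to least squares and to Besov balls.

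## 1. Setting and previous results

We observe $n$ independent copies of $(X,Y)$, where $X\in[0,1]^d$ and $Y=f^*(X)+\varepsilon$. We treat two models.

* **(Q)** The loss is $\rho(u)=\max\{\tau u,(\tau-1)u\}$. Given $X$, the noise has $\tau$-quantile $0$. Its conditional density is bounded above, and is bounded below by a positive constant on a fixed neighbourhood of $0$. No moments are assumed.
* **(LS)** The loss is $\rho(u)=u^2$, and $\varepsilon$ is standard normal and independent of $X$.

Write $\|\cdot\|$ for the $L_2(P_X)$ norm, $\|\cdot\|_n$ for its empirical version, and $|\cdot|$ for the maximum norm of a vector. The design is *regular* if $X$ has a density on $[0,1]^d$ bounded above and away from zero.

Let $\sigma(u)=\max(u,0)$. As in [1, 2], $\mathcal G=\mathcal G(L,\mathbf p,S,F)$ consists of the ReLU networks with $L$ hidden layers of widths $p_1,\dots,p_L$, at most $S$ nonzero parameters, all parameters in $[-1,1]$, and $\|f\|_\infty\le F$. The estimator is any
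$$\hat f\in\arg\min_{f\in\mathcal G}\sum_{i=1}^n\rho(Y_i-f(X_i)).$$

Fix $F\ge K\ge2$. The target class $\mathcal C$ is one of the following.

* **The composition class** $\mathcal H=\mathcal H(q,\mathbf d,\mathbf t,\boldsymbol\beta,K)$. Its members are $g_q\circ\dots\circ g_0$ with $g_i:I_i^{d_i}\to I_{i+1}^{d_{i+1}}$. The $I_i\subset[-K,K]$ are intervals, $I_0=[0,1]$, $d_0=d$ and $d_{q+1}=1$. Each component of $g_i$ depends on at most $t_i\le d_i$ variables and has $\beta_i$-Hölder norm (as defined in [1, 2]) at most $K$.
* **The Besov ball** $\mathcal B=\{f:\|f\|_{B^s_{p,p'}([0,1]^d)}\le K,\ \|f\|_\infty\le K\}$, where $0<p,p'\le\infty$ and $s>d(1/p-1/2)_+$.

For $\mathcal H$, put
$$b_l=\min(\beta_l,1),\qquad \gamma_i=\prod_{l=i}^q b_l,\qquad \beta_i^*=\beta_i\gamma_{i+1},\qquad \epsilon_n=\max_i n^{-2\beta_i^*/(2\beta_i^*+t_i)}.$$

**Previous results.** Padilla, Tansey and Chen [1] take $S\asymp n\epsilon_n\log n$, $L\gtrsim\log n$ and widths $\gtrsim n\epsilon_n$. Under (Q) and a regular design they prove $\|\hat f-f^*\|^2\lesssim\epsilon_nL\log^2n$ on $\mathcal H$. On $\mathcal B$ with $s>d/p$, they obtain $n^{-2s/(2s+d)}\log^2n$ for a similar network class.

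Schmidt-Hieber [2] had proved the same bound on $\mathcal H$ under (LS). He proved the minimax lower bound $\epsilon_n$ under the condition
$$t_i\le\min(d_0,\dots,d_{i-1})\quad\text{for all }i.\tag{1}$$
He remarked that outside this regime "it is hard to determine the minimax rate", and that the factor $\log^2n$ is "likely an artifact of the proof".

Logarithms have since been removed for least squares over fully connected networks, by Ou and Bölcskei [3] for univariate Lipschitz functions and by Nagler [4] for a single Hölder ball. The bounds I know for compositions [5, 6, 7] and general Besov balls [7, 8, 9] retain logarithms. Nagler and Langer [6] allow $t_i$ to be replaced by an *assumed* Minkowski dimension of the hidden features, for components of smoothness at least one.

## 2. New results

### The exponent

Fix $i\in\{0,\dots,q\}$. An *$i$-wiring* is a directed graph with layers $0,\dots,i$. Layer $j<i$ has $d_j$ vertices, and layer $i$ has $t_i$ vertices. Each vertex of layer $j+1$ has at most $t_j$ parents, all in layer $j$. A vertex $v$ of layer $j$ has *capacity*
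$$\kappa(v)=\kappa_j=\prod_{l=j}^{i-1}b_l^{-1},\qquad\text{so }\kappa_0\ge\dots\ge\kappa_i=1.$$
A *route* is a directed path from layer $0$ to layer $i$. A *cut* is a vertex set $\Gamma$ that meets every route, and $\kappa(\Gamma)=\sum_{v\in\Gamma}\kappa(v)$. Define
$$m_i=\max_{i\text{-wirings}}\ \min_{\text{cuts }\Gamma}\kappa(\Gamma),\qquad \alpha=\min_{0\le i\le q}\frac{\beta_i^*}{m_i}.$$
For $\mathcal B$, put $\alpha=s/d$. In both cases let $r_n=n^{-2\alpha/(2\alpha+1)}$.

A wiring may consist of disjoint routes, and every layer is a cut. Hence
$$\min(t_i,d_0,\dots,d_{i-1})\le m_i\le\min(t_i,\ d_0\kappa_0,\dots,d_{i-1}\kappa_{i-1}).\tag{2}$$
So $r_n\le\epsilon_n$ always, with equality under (1).

If $t_j\ge2$ for all $j<i$, the upper bound in (2) is attained. To see this, call that bound $m$. In layer $j$, divide $[0,m)$ into consecutive intervals of length $\kappa_j$, the last possibly shorter, and join overlapping intervals in adjacent layers. Each interval has at most two parents. Each point of $[0,m)$ defines a route, so every cut covers $[0,m)$ and has capacity at least $m$.

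Call $\mathcal C$ *nonresonant* if $\mathcal C=\mathcal B$, or if some $i$ attaining $\alpha$ satisfies one of the following:

* **(a)** $m_i=\min(t_i,d_0,\dots,d_{i-1})$;
* **(b)** $m_i$ has only one representation as a nonnegative integer combination of the distinct values among $\kappa_0,\dots,\kappa_i$.

Condition (a) holds under (1), and also whenever all $\beta_l\ge1$. For any $q,\mathbf d,\mathbf t$, condition (b) holds for Lebesgue-almost every $\boldsymbol\beta$, because distinct capacities are distinct monomials in the numbers $1/\beta_l$ with $\beta_l<1$.

### The theorems

Fix $c_0>0$. Constants may depend on $\mathcal C$, $F$, $c_0$, $\tau$ and the density bounds, and on nothing else. Throughout, the architecture satisfies
$$L_0\le L\le\sqrt S,\qquad \min_l p_l\ge c_0S/L,$$
where $L_0$ is a sufficiently large constant. Put
$$N=SL\log S.$$

**Theorem 1 (upper bound).** Let $f^*\in\mathcal H$ with an arbitrary design, or $f^*\in\mathcal B$ with a bounded design density. For every $u\ge0$, with probability at least $1-6e^{-u}$,
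$$\max\{\|\hat f-f^*\|^2,\|\hat f-f^*\|_n^2\}\le C\Big(N^{-2\alpha}+\frac{N+u}n\Big).$$
In particular, $N\asymp n^{1/(2\alpha+1)}$ gives $\mathbb E\|\hat f-f^*\|^2\le Cr_n$. Constant depth is allowed.

**Theorem 2 (minimax rate).** Let the design be regular and the noise Gaussian with variance one, shifted under (Q) to have $\tau$-quantile $0$. For all parameter values and all large $n$,
$$\inf_{\tilde f}\sup_{f^*\in\mathcal C}\mathbb E\|\tilde f-f^*\|^2\ge c\,r_n(\log n)^{-C}.$$
If $\mathcal C$ is nonresonant, the lower bound is $c\,r_n$.

**Theorem 3 (exact risk of the estimator).** Let the design be regular.

1. There is a constant $C_0\ge1$ such that the following holds whenever $C_0n^{1/(2\alpha+1)}\le N\le n$. For every $f^*\in\mathcal C$, with probability at least $1-C/N$, every minimizer satisfies $\|\hat f-f^*\|^2\ge cN/n$.
2. If $\mathcal C$ is nonresonant and $N\le n$, then
$$\sup_{f^*\in\mathcal C}\mathbb E\|\hat f-f^*\|^2\asymp N^{-2\alpha}+N/n.$$
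So the estimator is rate-optimal if and only if $SL\log S\asymp n^{1/(2\alpha+1)}$.

**The logarithms in [1, 2] are real.** Their tuning has $N\asymp n\epsilon_nL\log^2n$. Suppose $L\le\sqrt S$ and $\epsilon_nL\log^2n\to0$, which includes the recommended choice $L\asymp\log n$. Theorems 1 and 3 then give
$$\|\hat f-f^*\|^2\asymp\epsilon_nL\log^2n$$
with probability tending to one, for every $f^*\in\mathcal H$. No sharper analysis can remove the logarithms; the tuning has to change.

**Example.** Take $\mathbf d=(2,3,1)$, $\mathbf t=(1,3)$ and $\boldsymbol\beta=(2/3,1)$. A typical member is $g(\varphi_1(x_1),\varphi_2(x_1),\varphi_3(x_2))$. The bound of [1, 2] is $n^{-2/5}\log^3n$. The usual dimension bound $d_0/\beta_0=3$ for a Hölder image does not improve it.

Here the best wiring attaches two hidden vertices to one input and the third to the other. This gives $m_1=3/2+1$, and (b) holds. So the minimax rate is of exact order $n^{-4/9}$, and $\hat f$ attains it.

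**What is not proved.** In resonant cases, a logarithmic gap remains between Theorems 1 and 2. One such case is $d_0=t_0=2$, $\beta_0=2/3$, $t_1=3$. It is related to Arnold's problem on $2/3$-Hölder maps of a square onto a cube, solved recently in [10]. As in [1], the results concern global minimizers and make no computational claim.

## 3. Networks that run integer programs

Let $w$ be a large power of two, let $1\le D\le w^2$ be an integer, and put $M=wD^2\log_2w$. Implied constants do not depend on $w$ or $D$.

A *word* is an integer of size $w^{O(1)}$. A *program* is a sequence of $O(1)$ instructions acting on words. Each instruction is either

* an affine combination whose coefficients are words, or
* a word-valued step function of one word, with $O(wD^2)$ jumps.

Programs can perform the following operations.

* **Table lookup on $O(w)$ tuples.** Encode the tuple affinely as one word and apply a step function.
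* **Integer division by a fixed word.** Use long division in base $w$. Each of the $O(1)$ digits of the quotient is a step function of the current remainder, with fewer than $w$ jumps.
* **Multiplication.** Split the factors into base-$w$ digits and use $ee'=\binom{e+e'}2-\binom e2-\binom{e'}2$ with table lookups.
* **Interleaving the binary digits of $O(1)$ words** (the Morton code). Split into base-$w$ digits, spread the bits of each digit by a table, and recombine.

Negative numbers are handled by shifting.

The next lemma combines bit extraction [11] with the block-and-scan memorization of [12]. Reduced digit alphabets and weight rescaling are used in the same way in [3, 4, 6].

**Lemma 1.** Every program is computed exactly by a ReLU network of depth $O(D)$ that has $O(w)$ units and nonzero parameters per layer, with all parameters of size $w^{O(1)}$.

*Proof.* A value is carried forward as $\sigma(z)-\sigma(-z)$, so only step functions need an argument. After shifting, arguments and values lie in $\{0,\dots,B-1\}$ with $B=w^{O(1)}$ a power of $w$. For integers $z$ and $k$,
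$$1\{z\ge k\}=\sigma(z-k+1)-\sigma(z-k).$$

List in increasing order the pairs $(k_j,y_j)$, where $k_j$ is the left endpoint of an interval of constancy and $y_j$ is the value on it. Divide the list into $O(wD)$ blocks of $D$ pairs, repeating the last pair if necessary. Write each block as $O(D)$ base-$w$ digits $e_1,e_2,\dots$ and store it as
$$\xi=\sum_\nu e_\nu(2w)^{-\nu}\in[0,1/2].$$
The number $\xi$ of the block containing $z$ is a linear combination of $O(wD)$ indicators $1\{z\ge k\}$, with coefficients in $[-1,1]$. Adding $w$ terms at a time computes it in $O(D)$ layers.

The leading digit of $\xi$ is
$$e_1=\sum_{e=1}^{w-1}\big[\sigma(4w\xi-2e+1)-\sigma(4w\xi-2e)\big],$$
and $2w\xi-e_1$ encodes the remaining digits. This takes two layers with $O(w)$ parameters. So the $D$ pairs can be read in turn in $O(D)$ layers.

Start with a register $y=0$. On reading $(k_j,y_j)$, compute $\chi=1\{z\ge k_j\}$ and replace $y$ by $\sigma(y-B\chi)+\sigma(y_j-B+B\chi)$. The final register is the required value. ∎

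From now on $B=w^a$, where $a$ is a large fixed integer. For $\theta\in(0,1)$ and $x\in[0,1]^d$, let
$$[x]=\big(\lfloor\sigma(Bx_j-\theta)\rfloor\big)_{j\le d},\qquad\text{so that }|[x]/B-x|\le2/B.$$

**Lemma 2.** There are $\theta$ and a set $\Omega$ with $P_X(\Omega^c)\le d/B$ that have the following property. For every program $\Pi$ with $|\Pi|\le BF$, some $f\in\mathcal G$ equals $\Pi([x])/B$ on $\Omega$, provided that
$$C_1D\le L,\qquad C_1wL\le S,\qquad C_1w\le\min_lp_l.$$
Here $C_1$ depends only on $a$, $d$, $F$ and the implied constants of $\Pi$.

*Proof.* Let $\Omega$ be the set on which every $y_j=\sigma(Bx_j-\theta)$ has fractional part at most $1-1/B$. Averaging over $\theta$ gives a choice with $P_X(\Omega^c)\le d/B$. On $\Omega$, for integers $k$,
$$1\{y_j\ge k\}=\sigma(B(y_j-k)+1)-\sigma(B(y_j-k)).$$
So long division computes $[x]$ in $O(1)$ layers. Apply Lemma 1, divide by $B$, and clip to $[-F,F]$.

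The resulting network has depth $L'=O(D)$ and parameters bounded by a power $R=w^{O(1)}$ of $w$. Divide all weights by $R$, and the biases of layer $l$ by $R^l$. All parameters now lie in $[-1,1]$, and the output has been divided by $R^{L'+1}$.

Copying a nonnegative value $w$ times and summing multiplies it by $w$, using two layers and unit weights. Doing this $O(D)$ times to the positive and negative parts restores the output. Finally, pad with identity layers. ∎

The implied constants of all programs below depend only on $\mathcal C$ and $F$. Fix one $C_1$ that serves for all of them. Take $D=\lfloor L/C_1\rfloor$, and let $w$ be the largest power of two not exceeding $\min(1,c_0)S/(C_1L)$. Since $L_0\le L\le\sqrt S$ with $L_0$ large, $w$ is large and
$$1\le D\le w^2,\qquad M\asymp N,\qquad N\le w^7.$$
We take $a\ge7(2\alpha+2)$, so that $B\ge N^{2\alpha+2}$.

### Decoding a tree of polynomials

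A half-open dyadic cube $Q\subset[0,1)^t$ of level $j$ and lower corner $x_Q$ has local coordinate $u_Q(x)=2^j(x-x_Q)$. A *tree* is a finite nonempty family of dyadic cubes closed under taking parents.

**Lemma 3.** Let $\mathcal T$ be a tree with levels at most $J$, where $2^J\le B$. Let $\eta_0,\dots,\eta_J$ be integer powers of two with $|\log\eta_0|=O(\log w)$ and $|\log(\eta_{j+1}/\eta_j)|=O(1)$.

Suppose each $Q\in\mathcal T$ of level $j$ carries a polynomial $P_Q$ of bounded degree, and the coefficients of $P_Q/\eta_j$ in the variable $u_Q$ are words. Give the edge from $Q$ to its child $Q'$ the cost
$$\log_2\big(2+\eta_j^{-1}\|P_{Q'}-P_Q\|_{L_\infty(Q')}\big).$$
If the total cost is $O(M)$, there is a program that returns $\lfloor BP_Q(z/B)\rfloor$ for every $z\in\mathbb Z^t$ such that $z/B$ lies in a leaf $Q$.

*Proof.* We divide the tree into small pieces that share one lookup table, a standard device for succinct data structures.

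Label each edge with three items: the position of $Q'$ in $Q$, the ratio $\eta_{j+1}/\eta_j$, and the polynomial $(P_{Q'}-P_Q)/\eta_j$ written in $u_Q$. Since $u_{Q'}=2u_Q-e$ with $e\in\{0,1\}^t$, the coefficients of this polynomial lie in a fixed lattice. By equivalence of norms they have size $O(2^{\rm cost})$. So the labels have a prefix-free binary code of length $O({\rm cost})$.

Walk around $\mathcal T$ depth first, taking children in Morton order. Each edge is traversed twice. Let $\ell=\lfloor c\log_2w\rfloor$ with $c$ small. Divide the walk greedily into pieces of cost at most $\ell$: a step that would exceed this budget is dropped, and the next piece starts at its endpoint. There are $1+O(M/\ell)=O(wD^2)$ pieces, and each leaf lies in exactly one.

The *type* of a piece records the directions and labels of its steps, and which of its vertices are leaves. There are $2^{O(\ell)}$ types.

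Let $R$ be the top vertex of a piece, of level $j$. Every edge costs at least one, so the leaves in the piece lie at most $\ell$ levels below $R$. For $x$ in such a leaf $Q$, summing the labels from $R$ to $Q$ gives
$$P_Q(x)=P_R(x)+\eta_j\Psi(u_R(x)).\tag{3}$$
The polynomial $\Psi$ is determined by the type and by $\lfloor2^\ell u_R(x)\rfloor$. For small $c$, there are at most $w$ such pairs.

The leaves occupy disjoint intervals of Morton codes, in the order in which they are visited. So the piece containing $z/B$ is a step function of the Morton code of $z$, with $O(wD^2)$ jumps. Step functions therefore supply the type, $x_R$, $2^j$, $\eta_j$ and the coefficients of $P_R$. The program then computes $u_R(z/B)$, looks up $\Psi$, and evaluates (3).

All these numbers are dyadic rationals of size $w^{O(1)}$ with a common denominator $w^{O(1)}$. The evaluation is therefore exact in word arithmetic. ∎

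## 4. Approximation

**Proposition 4.** Under the assumptions of Theorem 1, there is a program with $|\Pi|\le BF$ such that $f_0(x)=\Pi([x])/B$ satisfies $\|f_0-f^*\|\le CM^{-\alpha}$. Consequently
$$\inf_{f\in\mathcal G}\|f-f^*\|^2\le CN^{-2\alpha}.\tag{4}$$

The bound (4) follows from Lemma 2, since $\Omega^c$ contributes at most $4F^2d/B$. A program can clip its output at $\pm\lfloor BF\rfloor$, which increases the error by at most $1/B$. So we may ignore the constraint $|\Pi|\le BF$.

### Compositions

Fixed affine changes of variables let us assume that the domains of $g_0,\dots,g_q$ lie in $[1/4,3/4]^{d_i}$. This changes only constants.

**Step 1: cuts bound dimension.** Fix a component $g$ of $g_i$. Let $E\subset\mathbb R^{t_i}$ be the set of arguments it receives as $x$ varies. The dependencies among the components define an $i$-wiring, which has a cut $\Gamma$ with $\kappa(\Gamma)\le m_i$. Let $z_v(x)$ be the value at vertex $v$.

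Let $r\le1$, and suppose that $|z_v(x)-z_v(x')|\le r^{\kappa(v)}$ for all $v\in\Gamma$. The map $g_j$ is $b_j$-Hölder, and $b_j\kappa_j=\kappa_{j+1}$. By induction on the layer, $|z_v(x)-z_v(x')|\le Cr^{\kappa(v)}$ whenever all paths from layer $0$ to $v$ meet $\Gamma$. This includes all of layer $i$.

Partitioning the values on $\Gamma$ into such boxes shows that
$$E\text{ is covered by }Cr^{-m_i}\text{ balls of radius }r,\quad\text{for every }r\le1.\tag{5}$$
Having (5) at all scales with one constant is what lets us avoid the logarithmic cost of locating $E$ that arises in [6].

**Step 2: one component.** Let $T_y$ be the Taylor polynomial of $g$ at $y\in E$, of degree $\lceil\beta_i\rceil-1$. Taylor's theorem, applied to the derivatives of $g$, gives
$$|T_y(z)-T_{y'}(z)|\le C(|y-y'|+|z-y|)^{\beta_i}.\tag{6}$$

Let $h=2^{-J}$ satisfy $h^{-m_i}=O(M)$, and let $A$ be a constant. Let $\mathcal T$ consist of the cubes of level at most $J$ that meet the $Ah$-neighbourhood of $E$. All its leaves have level $J$. By (5), it has $\sum_{j\le J}O(2^{jm_i})=O(M)$ vertices.

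For each $Q\in\mathcal T$, choose $y_Q\in E$ within $Ah$ of $Q$. Obtain $P_Q$ by rounding the coefficients of $T_{y_Q}$, in the variable $u_Q$, to multiples of $\eta_j=2^{-\lceil j\beta_i\rceil}$. By (6), every edge costs $O(1)$.

Lemma 3 therefore computes a map $\tilde g$ from the grid $B^{-1}\mathbb Z^{t_i}$ to $B^{-1}\mathbb Z$. By (6) and the bound $|T_y(z)-g(y)|\le C|z-y|$,
$$|\tilde g(z)-g(y)|\le C(h^{\beta_i}+|z-y|+1/B)\qquad\text{if }y\in E,\ |z-y|\le Ah.\tag{7}$$

**Step 3: composing.** Let $\epsilon=M^{-\alpha}$, and take $a$ so large that $1/B\le\epsilon^{1/\gamma_0}$. For the components of $g_i$, use a dyadic $h_i\asymp\epsilon^{1/\beta_i^*}$. The definition of $\alpha$ gives $h_i^{-m_i}=O(M)$.

We claim that the arguments of $g_i$ are computed with uniform error $O(\epsilon^{1/\gamma_i})$. For $i=0$ the error is $O(1/B)$, so the claim holds. Suppose it holds for $i$. Since $\gamma_i\le\beta_i^*$, the error is at most $Ah_i$ for a constant $A$. By (7), the next error is
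$$O\big(h_i^{\beta_i}+\epsilon^{1/\gamma_i}+1/B\big)=O\big(\epsilon^{1/\gamma_{i+1}}\big).$$
Since $\gamma_{q+1}=1$, the final error is $O(\epsilon)$. ∎

### Besov balls

We use tree approximation [13, 14]. In this subsection $L_p$ norms are taken with respect to Lebesgue measure. By embedding, we may assume $p\le2$ and $p'=\infty$.

By Whitney's theorem (see [15]), there are piecewise polynomials $\varphi_j$ of bounded degree on the level-$j$ cubes such that $\|f^*-\varphi_j\|_{L_p}\le C2^{-js}$. Let $e(Q)$ be the $L_2(Q)$ distance from $f^*$ to the polynomials of that degree. For $Q$ of level $j$, equivalence of norms and $\ell_p\subset\ell_2$ give
$$e(Q)\le C\sum_{k\ge j}2^{kd(1/p-1/2)}\|\varphi_{k+1}-\varphi_k\|_{L_p(Q)}.$$
Take the $\ell_p$ quasi-norm over the cubes of level $j$. With $s'=s-d/p+d/2>0$, this gives $\sum_Qe(Q)^p\le C2^{-jps'}$. Hence, for every $\lambda>0$,
$$\#\{Q:e(Q)>\lambda\}\le\sum_j\min\big(2^{jd},C\lambda^{-p}2^{-jps'}\big)\le C\lambda^{-d/(s+d/2)}.\tag{8}$$

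Take a power of two $\lambda\asymp M^{-s/d-1/2}$. Let $\mathcal T$ consist of the root and the children of all cubes with $e(Q)>\lambda$. This is a tree because $e$ is monotone under inclusion. It has $O(M)$ vertices and depth $J=O(\log w)$. Its leaves partition the cube and satisfy $e(Q)\le\lambda$.

Let $P_Q$ be the best $L_2(Q)$ polynomial, with local coefficients rounded to multiples of $\eta_j=\lambda2^{\lceil jd/2\rceil}$. Rounding changes it by $O(\lambda)$ in $L_2(Q)$. An edge out of $Q$ therefore costs at most $C+\log_2(e(Q)/\lambda)$. Summing (8) over the thresholds $2^k\lambda$, $k\ge0$, shows that the total cost is $O(M)$. So Lemma 3 applies.

The piecewise polynomial on the leaves has squared $L_2$ error $O(M\lambda^2)=O(M^{-2s/d})$. Replacing $x$ by $[x]/B$ changes the leaf only on a set of measure $O(2^J/B)$, where the clipped error is bounded. Elsewhere it changes the value by at most $w^{O(1)}/B$, with an exponent independent of $a$. Both effects are negligible when $a$ is large. ∎

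## 5. Proof of Theorem 1

For $|f|\le F$, put $\ell_f=\rho(Y-f(X))-\rho(\varepsilon)$ and $\Delta=f(X)-f^*(X)$. Then
$$\ell_f=-\zeta\Delta+R_f,\qquad R_f\ge0,\qquad c\Delta^2\le\mathbb E[R_f\mid X]\le C\Delta^2.\tag{9}$$
Under (LS), $\zeta=2\varepsilon$ and $R_f=\Delta^2$. Under (Q), Knight's identity gives
$$\zeta=\tau-1\{\varepsilon\le0\},\qquad R_f=\int_0^\Delta\big(1\{\varepsilon\le y\}-1\{\varepsilon\le0\}\big)\,dy,$$
and the bounds in (9) follow from the density assumptions and $|\Delta|\le2F$.

In both models $\zeta$ is centred and independent of $X$. Also $|\ell_f-\ell_g|\le\Lambda|f(X)-g(X)|$, where $\Lambda=1$ under (Q) and $\Lambda=2|\varepsilon|+4F$ under (LS). Put
$$\psi(\lambda)=\mathbb E[\Lambda^2e^{2F\lambda\Lambda}],\qquad\delta=N^{-2\alpha-1}.$$
Write $P$ for expectation and $P_n$ for the sample mean.

**Lemma 5.** For $\lambda>0$ and $u\ge0$, with probability at least $1-3e^{-u}$, every $f\in\mathcal G$ satisfies
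$$|(P_n-P)\ell_f|\le\lambda\psi(\lambda)(\|f-f^*\|+\delta)^2+\frac{CN+u}{\lambda n}+C\delta\Big(1+\frac un\Big).$$
The constant $C$ does not depend on $\lambda$.

*Proof.* By [2, Lemma 5], the sup-norm $\delta$-entropy of $\mathcal G$ is at most
$$(S+1)\log\Big(2\delta^{-1}(L+1)\prod_{l=0}^{L+1}(p_l+1)^2\Big),$$
where $p_0=d$ and $p_{L+1}=1$. After deleting unused units, the hidden widths are at most $S$. So $\mathcal G$ contains a $\delta$-net of size at most $e^{CN}$.

The inequality $e^y-1-y\le y^2e^{|y|}$ gives
$$\log Pe^{\pm\lambda(\ell_f-P\ell_f)}\le\lambda^2\psi(\lambda)\|f-f^*\|^2.$$
Apply Chernoff's bound and a union bound over the net. Passing from the net to $\mathcal G$ costs $\delta(P_n\Lambda+P\Lambda)$. Finally, $P_n\Lambda\le C+u/n$ with probability at least $1-e^{-u}$. ∎

Take $\lambda$ to be a small constant. Combining (9), Lemma 5 and $P_n\ell_{\hat f}\le P_n\ell_f$ gives
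$$\|\hat f-f^*\|^2\le C\Big(\inf_{f\in\mathcal G}\|f-f^*\|^2+\frac{N+u}n+\delta\Big).\tag{10}$$
Now apply (4). Lemma 5 also holds with $(f-f^*)^2$ in place of $\ell_f$ and $\Lambda=4F$. This transfers the bound to $\|\cdot\|_n$. ∎

**Remark (adaptation).** The exponent $\alpha$ need not be known. Take $L=\lceil\log n\rceil$ and all widths equal to $n$. Minimize the mean loss plus $C_*SL\log n/n$ over $L^2\le S\le n$ and $f\in\mathcal G(L,\mathbf p,S,F)$.

Run the proof of Lemma 5 with $\delta=1/n$ and $u+S$ in place of $u$, and take a union bound over $S$. If $C_*$ exceeds a constant depending only on $d$, $F$ and the noise, the penalty absorbs the entropy term. Then (10) holds for all $S$ at once, with $SL\log n$ in place of $N$. By (4), this single estimator attains $O(r_n)$ on every class above with $K\le F$.

## 6. Proof of Theorem 2

Let $\mathcal C=\mathcal H$. Fix $i$ attaining $\alpha$, chosen to satisfy (a) or (b) in the nonresonant case. Write $m=m_i$ and $t=t_i$, and take every $I_j=[0,1]$. The main step is a converse to (5).

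**Lemma 6.** There is a constant $A\ge0$ with the following property. For every integer $T\ge1$, there are maps $g_0,\dots,g_{i-1}$ allowed in $\mathcal H$ such that the first $t$ coordinates $z$ of their composition satisfy
$$\mathbb P\big(|z(X)-z(X')|\le2^{-T}\big)\le CT^A2^{-mT}.\tag{11}$$
Here $X'$ is an independent copy of $X$. Under (a) or (b), one can take $A=0$.

*Proof.* Under (a), which includes $i=0$, pass $m$ coordinates through unchanged. From now on assume $i\ge1$.

Among the wirings with minimum cut $m$, choose one with the fewest edges. Give the value $0$ to the vertices that lie on no route, and discard them.

A *flow* assigns nonnegative weights to routes so that the total weight through each vertex $v$ is at most $\kappa(v)$. By the max-flow min-cut theorem, a maximum flow has total weight $m$. By the choice of the wiring,
$$\text{every maximum flow uses every edge.}\tag{12}$$
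Call $v$ a *copy vertex* if it has exactly one parent and that parent has the same capacity as $v$.

**Random maps.** At a copy vertex $v$ with parent $u$, put $z_v=z_u$. At any other vertex of layer $j+1$, put
$$z_v=\tfrac12+c\sum_{u\to v}\Xi_{uv}(z_u).$$
The $\Xi_{uv}$ are independent copies of
$$\Xi(y)=\begin{cases}\xi_0\,y,&b_j=1,\\[2pt] \sum_{k\ge0}2^{-kb_j}\big(\xi_k\cos2^ky+\xi_k'\sin2^ky\big),&b_j<1,\end{cases}$$
where the coefficients are independent and uniform on $[-1,1]$. Random series of this kind are a classical tool for dimension lower bounds [16].

For $b<1$ we have $\sum_k2^{-kb}\min(1,2^kr)\le Cr^b$. So, for small $c$, every realization takes values in $[0,1]$ and has $\beta_j$-Hölder norm at most $2$.

For $y\ne y'$ in $[0,1]$, the difference $\Xi(y)-\Xi(y')$ has a density bounded by $C|y-y'|^{-b_j}$. This is clear if $b_j=1$. Otherwise choose $k$ with $2^k|y-y'|\in(1/2,1]$. One of $\xi_k,\xi_k'$ then has a coefficient of size at least $c|y-y'|^{b_j}$, and we condition on all the other variables.

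Put $\Delta_v=|z_v(X)-z_v(X')|$. Let $v$ be a non-copy vertex of layer $j+1$. Conditionally on $X$, $X'$ and the maps at earlier vertices,
$$\mathbb P(\Delta_v\le r)\le Cr\big/\max_{u\to v}\Delta_u^{b_j}.\tag{13}$$

**From collisions to cuts.** Let $k_v$ be the largest $k\in\{0,\dots,T\}$ with $\Delta_v\le2^{-\kappa(v)k}$. Put $\underline k_v=\min_{u\to v}k_u$, with $\underline k_v=0$ in layer $0$. At a copy vertex, $k_v=\underline k_v$.

If $v$ lies in layer $j+1$ and $\underline k_v<T$, then some parent $u$ has $\Delta_u^{b_j}\ge2^{-\kappa(v)(\underline k_v+1)}$. Use the bounded design density in layer $0$, and then (13) vertex by vertex. Any given vector $(k_v)$ then has probability at most
$$C\,2^{-\sum_v\kappa(v)(k_v-\underline k_v)_+}.$$

For a vertex set $W$, let $\partial W$ consist of the $v\in W$ that lie in layer $0$ or have a parent outside $W$. Call $W$ *admissible* if it contains layer $i$ and $\partial W$ contains no copy vertex. In that case $\partial W$ is a cut, because it contains the first vertex of each route that lies in $W$.

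On the event in (11), the sets $W_l=\{v:k_v\ge l\}$, $1\le l\le T$, are admissible. Moreover $v\in\partial W_l$ exactly when $\underline k_v<l\le k_v$. So the probability in (11), averaged over the random maps, is at most
$$C\sum_{\substack{W_1\supseteq\dots\supseteq W_T\\ \text{admissible}}}2^{-\sum_{l=1}^T\kappa(\partial W_l)}.\tag{14}$$
Each term is at most $2^{-mT}$. There are at most $(T+1)^A$ terms, where $A$ is the number of vertices. Some realization of the maps therefore satisfies (11).

**Removing the factor $T^A$ under (b).** Call an admissible set $W$ *tight* if $\kappa(\partial W)=m$.

*Claim: there are no tight sets $W'\subsetneq W$.*

Suppose there are, and fix a maximum flow $\phi$. Its total weight equals $\kappa(\partial W)$. So every vertex of $\partial W$ is saturated, and every route $\pi$ of positive weight meets $\partial W$ exactly once, at a vertex $u(\pi)$. The route enters $W$ there and stays in $W$, since leaving would force it to re-enter at a second vertex of $\partial W$.

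Define $u'(\pi)$ in the same way for $W'$. It comes no earlier than $u(\pi)$, so $\kappa(u'(\pi))\le\kappa(u(\pi))$. By (b), the sets $\partial W$ and $\partial W'$ have equally many vertices of each capacity. Saturation then gives
$$\sum_\pi\phi_\pi\kappa(u(\pi))=\sum_{v\in\partial W}\kappa(v)^2=\sum_{v\in\partial W'}\kappa(v)^2=\sum_\pi\phi_\pi\kappa(u'(\pi)).$$
Hence, on each route of positive weight, the capacity is constant along the *segment* from $u(\pi)$ to $u'(\pi)$.

By (12), some route $\pi_0$ of positive weight passes through $W\setminus W'$. Put $v=u'(\pi_0)$ and $\kappa=\kappa(v)$. Then $v\notin\partial W$, and the predecessor of $v$ on $\pi_0$ also has capacity $\kappa$.

Let $H$ be the set of vertices of capacity $\kappa$ in $(W\setminus W')\cup\partial W'$. A route of positive weight meets $H$ either in its whole segment or not at all. The sets $U=H\cap\partial W$ and $U'=H\cap\partial W'$ consist of all capacity-$\kappa$ vertices of the two cuts, so $|U|=|U'|$.

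The segments inside $H$ carry total weight $\kappa|U|$ from $U$ to $U'$, with at most $\kappa$ through any vertex. So at least $|U|$ vertices are needed to separate $U$ from $U'$ in $H$. By Menger's theorem, $H$ contains $|U|$ vertex-disjoint paths from $U$ to $U'$.

Replace the segments in $H$ by these paths, each with weight $\kappa$. The initial parts of the old routes deliver weight $\kappa$ to each vertex of $U$, and the final parts take weight $\kappa$ from each vertex of $U'$. The parts therefore join up to form another maximum flow.

This new flow enters $v$ along a single edge. By (12), $v$ has only one parent. So $v$ is a copy vertex in $\partial W'$, which contradicts admissibility. The claim is proved.

There are only finitely many chains of distinct admissible sets. By the claim, each chain has at most one tight member. Every other member has $\kappa(\partial W)\ge m+\eta$ for a fixed $\eta>0$. A sequence in (14) is determined by its chain and the multiplicities of the non-tight members. Summing geometric series over these multiplicities bounds (14) by $C2^{-mT}$. ∎

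**End of the proof of Theorem 2.** Let $h=2^{-T}$, let $\nu$ be the law of $z(X)$, and let $\chi$ be the right side of (11). Partition $\mathbb R^t$ into cubes of side $h$. By averaging over shifts of the grid, we may assume that the concentric cubes of side $h/2$, called *cores*, have total $\nu$-mass at least $2^{-t}$.

By (11), $\sum_Q\nu(Q)^2\le\chi$. So the cubes with $\nu(Q)>2^{t+1}\chi$ have total mass at most $2^{-t-1}$. Discard them, together with the cubes of mass zero. The cores of the remaining cubes have total mass at least $2^{-t-1}$.

For each remaining $Q$, let $\varphi_Q$ be a rescaled copy of a fixed smooth bump with values in $[0,1]$, supported inside $Q$ and equal to one on its core. For $\omega_Q\in\{0,1\}$, let the first component of $g_i$ be $ch^{\beta_i}\sum_Q\omega_Q\varphi_Q$, and let its other components be zero. For $l>i$, put $g_l(y)=(y_1^{b_l},0,\dots,0)$. For small $c$, this gives members of $\mathcal H$ of the form
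$$f_\omega=\sum_Q\omega_Qf_Q,\qquad f_Q=(ch^{\beta_i}\varphi_Q\circ z)^{\gamma_{i+1}}.$$
The $f_Q$ have disjoint supports, and
$$\|f_Q\|^2\le Ch^{2\beta_i^*}\chi,\qquad \sum_Q\|f_Q\|^2\ge ch^{2\beta_i^*}.$$

Choose the least $T$ with $nT^Ah^{2\beta_i^*+m}\le1$. Two hypotheses that differ in a single $\omega_Q$ then have Kullback–Leibler divergence $n\|f_Q\|^2/2\le C$. Assouad's lemma bounds the minimax risk below by
$$c\sum_Q\|f_Q\|^2\ge c'(n\log^An)^{-2\beta_i^*/(2\beta_i^*+m)}.$$
Since $\beta_i^*/m=\alpha$, this is the assertion.

For $\mathcal B$, use $z(x)=x$, $m=d$, $A=0$ and $f_Q=ch^s\varphi_Q$. For an integer $k>s$, the $k$-th modulus of smoothness of $f_\omega$ at scale $r$ is at most $Cch^s\min\{1,(r/h)^k\}$. So $f_\omega\in\mathcal B$ for small $c$, and the same argument applies. ∎

## 7. Proof of Theorem 3

### Part 1

We first show that some network fits the noise enough to gain order $N/n$ in empirical loss. We then show that no network very close to $f^*$ can gain that much.

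Take $f_0$ from Proposition 4. Let $\varsigma(x)\in\{-1,1\}$ be its sign, with $\varsigma=1$ where $f_0=0$. Choose a power of two $M'\in(M/2,M]$ and put $k(x)=\lfloor M'[x]_1/B\rfloor$. Since the design is regular, each of the $M'$ values of $k(X)$ has probability $\asymp1/N$.

Let $\mu$ be a power of two between $\frac12\vartheta\sqrt{N/n}$ and $\vartheta\sqrt{N/n}$, where the constant $\vartheta\le1$ is chosen below. Given $\vartheta$, take $C_0$ so large that $\|f_0-f^*\|\le\mu$. For $\omega\in\{0,1\}^{M'}$, define
$$f_\omega(x)=f_0(x)-\mu\,\varsigma(x)\,\omega_{k(x)},\qquad f_1=f_0-\mu\varsigma.$$
These functions are bounded by $F$.

Each $f_\omega$ has the form $\Pi([x])/B$ for a program $\Pi$. Indeed, $B\ge nN$, so $B\mu$ is an integer. The bit $\omega_{k(x)}$ is supplied by Lemma 3, applied to the full binary tree with $M'$ leaves. There we take $\eta_j=1$, the constants $\omega_k$ on the leaves, and zero on the other vertices.

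With probability at least $1-d/N$, all $X_i$ lie in $\Omega$. On that event, by Lemma 2, every $f_\omega$ agrees on the sample with a member of $\mathcal G$.

Put $Z_k=\sum_{i:\,k(X_i)=k}\varsigma(X_i)\zeta_i$ and $V=\sum_k\max(-Z_k,0)$, and choose $\omega_k=1\{Z_k<0\}$. Since the remainders in (9) are nonnegative,
$$P_n\ell_{f_\omega}\le P_n(\ell_{f_0}+R_{f_1})-\mu V/n.\tag{15}$$

The variable $\ell_{f_0}+R_{f_1}$ has mean and second moment at most $C_2\mu^2$, where $C_2$ does not depend on $\vartheta$. By Chebyshev's inequality, its sample mean is at most $2C_2\mu^2$ with probability at least $1-C/N$.

Each $Z_k$ is a sum of $n$ independent centred variables. Since $N\le n$, we have $\mathbb EZ_k^2\asymp n/N$ and $\mathbb EZ_k^4\le C(n/N)^2$. Hölder's inequality gives
$$\mathbb E\max(-Z_k,0)=\tfrac12\mathbb E|Z_k|\ge\frac{(\mathbb EZ_k^2)^{3/2}}{2(\mathbb EZ_k^4)^{1/2}}\ge c\sqrt{n/N}.$$
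Replacing one observation changes $V$ by at most $|\zeta_i|+|\zeta_i'|$. So $\operatorname{Var}V\le Cn$ by the Efron–Stein inequality. Therefore $V\ge c_1\sqrt{nN}$ with probability at least $1-C/N$, where $c_1$ does not depend on $\vartheta$.

Choose $\vartheta=\min\{1,c_1/(4C_2)\}$. By (15), with probability at least $1-C/N$,
$$P_n\ell_{\hat f}\le-c_2N/n.$$

Now apply Lemma 5 with $u=N$. Since $P\ell_{\hat f}\ge0$ and $\delta\le1/n$,
$$c_2\frac Nn\le2\lambda\psi(\lambda)\|\hat f-f^*\|^2+\frac C\lambda\cdot\frac Nn+\frac{C_\lambda}n.$$
This time take $\lambda$ to be a *large* constant, so that $C/\lambda\le c_2/4$. For large $N$, the last term is also at most $c_2N/(4n)$. Hence $\|\hat f-f^*\|^2\ge cN/n$, simultaneously for all minimizers.

### Part 2

The upper bound is Theorem 1. For the lower bound, put
$$\mathcal A=\sup_{f^*\in\mathcal C}\inf_{f\in\mathcal G}\|f-f^*\|^2.$$
This quantity depends on neither the sample size nor the noise. Apply (10), integrated over $u$, and Theorem 2, with Gaussian noise and sample size $\lceil RN^{2\alpha+1}\rceil$. This gives
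$$cR^{-2\alpha/(2\alpha+1)}N^{-2\alpha}\le C\mathcal A+C(R^{-1}+N^{-1})N^{-2\alpha}.$$
Choose $R$ large, and then $L_0$ (hence $N$) large. We obtain $\mathcal A\ge cN^{-2\alpha}$. Since $\hat f\in\mathcal G$, the worst-case risk is at least $\mathcal A$.

If $N<C_0n^{1/(2\alpha+1)}$, then $N/n\le CN^{-2\alpha}$, and we are done. Otherwise Part 1 supplies the term $N/n$. ∎
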